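\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{Optimal Critical Strings of Bidirectional Search Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kucherov, Salikhov and Tsur found the minimal critical string of a
$k$-mismatch search scheme with $p=k+1$ or $p=k+2$ parts. We give a closed
formula for all $k$ and $p$, attained by explicit schemes with the fewest
possible critical searches. We also determine how many searches such a scheme
needs in total: exactly for $p>2(k+1)$ and for $p=k+1$, and up to a constant
factor in all cases. The answers are governed by $\gcd(k+1,p)$.
\end{abstract}

\section{Introduction}

A bidirectional text index can extend a matched string at either end. Lam et
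al.~\cite{Lam} used this to speed up approximate matching. They cut the pattern
into parts and run several searches, each reading the parts in its own order
and allowing few errors at the beginning. Kucherov, Salikhov and
Tsur~\cite{KST} formalized such strategies as \emph{search schemes}. Since early
branching is the most expensive, they proposed to minimize the \emph{critical
string} of a scheme, the lexicographically largest sequence of error bounds
used by any of its searches. They found the minimum $\alpha(k,p)$ for $k$ errors
and $p$ parts when $p=k+1$ or $p=k+2$.

Later work on the design of schemes has been mostly computational. Kianfar et
al.~\cite{Kianfar} minimize the number of enumerated strings by mixed integer
programming, for given parameters and a bounded number of searches. Renders et
al.~\cite{Renders} use integer programming and a greedy method to reach larger
$k$. Gottlieb and Reinert~\cite{Gottlieb} give a heuristic for arbitrary $k$,
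and express suffix filters~\cite{KN} and $01^*0$ seeds~\cite{Vroland} as search
schemes. We refer to~\cite{Overview} for a survey and to~\cite{FN} for a recent
implementation. To our knowledge, no formula for $\alpha(k,p)$ was known beyond
the two cases of~\cite{KST}, and the number of searches needed to attain it had
not been determined even for $p=k+1$.

In this paper, we determine $\alpha(k,p)$ for all $k$ and $p$. With
$g=\gcd(k+1,p)$, its $i$-th letter is $\lfloor i(k+1)/p\rfloor$, decreased by
one when $i=up/g$ with $u=1$ or $u\equiv g\pmod 2$. After recalling the model
(Section~\ref{sec:model}) and describing searches by a height function
(Section~\ref{sec:analysis}), we prove this formula in
Section~\ref{sec:optimal}. There we also optimize the partition of the pattern
together with the scheme, a problem raised in~\cite{KST}, under the critical
string criterion. Section~\ref{sec:size} determines the number of searches. For
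$p>k$ it is $\Theta(k+1)$ if $g$ is odd and $\Theta(k+g^2)$ if $g$ is even. In
particular, the construction of~\cite{KST} for odd $k$ and $p=k+1$ cannot be
replaced by one of subquadratic size. Section~\ref{sec:cases} gives examples.

Several ingredients come from earlier work. Lemma~\ref{lem:high} is a form of
the suffix filter argument of K\"arkk\"ainen and Na~\cite{KN}. Grouping blocks
in pairs follows the recursion of~\cite{KST} for even $k$. Our hard strings
combine the lower bound examples of~\cite{KST} with Christoffel
words~\cite{BLRS}.

\section{Bidirectional search}\label{sec:model}

Fix $k\ge0$ and $p\ge1$. A distribution of errors among the parts is a string
$A$ of $p$ non-negative integers, and its \emph{weight} is their sum. A
\emph{search} is a pair $(\pi,U)$, where $U\in\{0,\dots,k\}^p$ and $\pi$ is a
permutation of the parts in which every prefix forms an interval. It
\emph{covers} $A$ if $A[\pi(1)]+\dots+A[\pi(i)]\le U[i]$ for all $i$. A
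\emph{scheme} is a set of searches that together cover all strings of weight
$k$, and hence all lighter strings. The searches of~\cite{KST} also carry lower
bounds $L$. Setting these to zero only enlarges the set of covered strings, so
they affect none of the minima studied here, and we omit them. From now on, $A$
has weight $k$.

The \emph{critical string} of a scheme is its lexicographically largest
$U$-string, and the searches that use it are \emph{critical}. Let $\alpha(k,p)$
be the lexicographically smallest critical string of a scheme. A scheme
attaining it is \emph{optimal}, and $s(k,p)$ denotes the least number of
searches in an optimal scheme. It is shown in~\cite{KST} that
$\alpha(k,k+2)=012\cdots kk$, and that $\alpha(k,k+1)$ is $02244\cdots kk$ for
even $k$ and $013355\cdots kk$ for odd $k$.

Throughout the paper,
\[
g=\gcd(k+1,p),\qquad a=\frac{k+1}{g},\qquad b=\frac pg,\qquad
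\theta=\frac{k+1}{p}=\frac ab .
\]
A step $i\in\{1,\dots,p\}$ is \emph{tight} if $i=ub$ with $u=1$ or
$u\equiv g\pmod2$. Put $\tau_i=1$ for tight steps and $\tau_i=0$ for the others,
and define
\[
\beta[i]=\lfloor\theta i\rfloor-\tau_i .
\]
As $\theta i-1\le\beta[i]\le\theta i$, the string $\beta$ is non-negative and
non-decreasing. Step $p$ is tight, so $\beta[p]=k$. For even $g$ we also write
$q=(g-2)^2/2+2$.

\section{Analysis of searches}\label{sec:analysis}

\subsection{Heights}

The boundaries of the parts are the \emph{points} $0,\dots,p$. The \emph{window}
$(l,r]$ consists of parts $l+1,\dots,r$ and has ends $l$ and $r$. \emph{Block}
$u$ is the window $((u-1)b,ub]$, for $1\le u\le g$. Given $A$, the \emph{height}
of a point is
\[
h(x)=A[1]+\dots+A[x]-\theta x .
\]
Thus $h(0)=0$, $h(p)=-1$, and $h(x)$ is an integer exactly when $b\mid x$. A
point is \emph{high} if $h(x)>0$ and \emph{low} if $h(x)<-1$. The \emph{drop} of
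$(l,r]$ is $h(l)-h(r)$. For a search, $W_i$ denotes the window read in the first
$i$ steps, and $D_i$ its drop.

Reversing the pattern replaces $h(x)$ by $-1-h(p-x)$. This preserves drops and
exchanges high and low points, so each of our searches and statements has a
\emph{mirror image}.

A search is \emph{admissible} if $U\le\beta$ lexicographically. If $U=\beta$, we
call it \emph{full} and put $e=p$. Otherwise it \emph{exits} at the first step
$e$ with $U[e]<\beta[e]$. In that case we always assume that $U[e]=\beta[e]-1$
and $U[i]=k$ for $i>e$, since raising the bounds to these values keeps the
search admissible and loses no covered string. To specify an admissible search,
it therefore suffices to say how it reads $W_e$ and whether it exits. A search
told to exit where $\beta[e]=0$ covers nothing and is discarded.

\begin{lemma}\label{lem:cover}
An admissible search covers $A$ if and only if $D_i\ge\tau_i$ for all $i\le e$
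and, when the search exits, $D_e\ge\tau_e+1$. In particular, covering implies
$D_e\ge1$.
\end{lemma}
\begin{proof}
The weight of $W_i$ is the integer
$\theta i-D_i=\lfloor\theta i\rfloor-\lfloor D_i\rfloor$. Compare it with
$\beta[i]$ and with $\beta[i]-1$. For a full search, $\tau_e=1$.
\end{proof}

At a tight step the drop is an integer. Hence
\begin{equation}\label{eq:strict}
\text{an exiting search covers $A$ if $D_i>0$ for all $i\le e$ and $D_e>1$.}
\end{equation}
For $1\le j\le k$, let
\[
x_j=\lceil j/\theta\rceil-1,\qquad x'_j=\lfloor j/\theta\rfloor+1,
\]
and let $F_j$ be the search that reads $(x_j,p]$ rightwards and then exits.

\begin{lemma}\label{lem:high}
Let $x$ be the last high point of $A$, and let $j=A[1]+\dots+A[x]$. Then
$j>\theta x$, $x=x_j$, and $F_j$ covers $A$. If $j=ua$ for an integer $u$, then
$x=ub-1$ and $h(ub)\ge0$.
\end{lemma}
\begin{proof}
We have $x<p$ and $h(x)>0\ge h(x+1)\ge j-\theta(x+1)$. So
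$\theta x<j\le\theta(x+1)$, which means that $x=x_j$. All later points have
height at most $0$, and $h(p)=-1$, so \eqref{eq:strict} applies to $F_j$. If
$j=ua$, then $x_j=ub-1$ and $h(ub)\ge j-ua=0$.
\end{proof}

\subsection{Flat strings}

The \emph{signature} of $A$ is the sequence of \emph{signs} $y_0,\dots,y_g$,
where $y_u=0$ if $h(ub)\ge0$ and $y_u=1$ if $h(ub)\le-1$. Always $y_0=0$ and
$y_g=1$. Conversely, for any binary sequence $y$ with these end values, put
\[
h(ub)=-y_u,\qquad h(x)=\lfloor\theta x\rfloor-\theta x\quad\text{for }b\nmid x .
\]
The numbers $h(x)+\theta x$ are integers whose increments are at least
$\theta-1>-1$. They are therefore the prefix sums of a string $A_y$ of weight
$k$, which we call \emph{flat}.

A window $(ub,vb]$ is \emph{steep} if $y_u=0$ and $y_v=1$. In a flat string,
steep windows have drop $1$ and all other windows have smaller drop. Block $u$
is a \emph{repeat} if $y_{u-1}=y_u$, and this common value is its sign. A
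signature is determined by its set of repeats, which can be any set whose size
has the parity of $g-1$.

\begin{lemma}\label{lem:flat}
Let $g$ be even, and let an admissible search cover $A_y$.
\begin{itemize}
\item[(i)] We have $e\ge2b$, and the parts read in steps $b+1,\dots,2b$ form a
repeat, called the \emph{first repeat} of the search.
\item[(ii)] If the search exits, the parts read in steps $e-b+1,\dots,e$ form
another repeat, called its \emph{last repeat}.
\item[(iii)] Repeats of sign $1$ in $W_e$ lie to the right of $W_b$, and repeats
of sign $0$ in $W_e$ lie to its left.
\end{itemize}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:cover}, $W_e$ and the windows at the tight steps
$b,2b,4b,\dots$ up to $e$ are steep. No drop exceeds $1$, so an exit step is not
tight. It is thus an odd multiple of $b$, at least $3b$. If a steep window grows
by one block and remains steep, that block is a repeat. This gives (i) and (ii).

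Consecutive windows in our list differ by at most two blocks. The left end thus
moves from sign $0$ to sign $0$ in jumps of at most two blocks, and cannot cross
a repeat of sign $1$. Likewise, the right end cannot cross a repeat of sign $0$.
Since $W_b$ is not a repeat, (iii) follows.
\end{proof}

Call a flat string \emph{hard} if it has no repeat (for odd $g$) or exactly one
repeat (for even $g$).

\begin{lemma}\label{lem:hard}
No exiting search covers a hard string. For even $g$, no admissible search
covers two different hard strings.
\end{lemma}
\begin{proof}
For odd $g$ the signature alternates, so a steep window has an odd number of
blocks. Then $D_e\ge1$ forces $D_e=\tau_e=1$, which does not allow an exit. For
even $g$, an exit requires two repeats by Lemma~\ref{lem:flat}. Moreover, the
first repeat depends only on the search, and it identifies the hard string.
\end{proof}

\section{Optimal search schemes}\label{sec:optimal}

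\subsection{The minimal critical string}

We construct schemes of admissible searches, separately for the two parities of
$g$.

\begin{lemma}\label{lem:odd}
For odd $g$, there is a scheme of at most $(3(k+1)-a)/2$ admissible searches,
exactly one of which is full.
\end{lemma}
\begin{proof}
Take the following searches.
\begin{enumerate}
\item The full search that reads the pattern rightwards.
\item The searches $F_j$ such that $j$ is not an odd multiple of $a$.
\item For each even $u$ with $2\le u<g$, the searches that exit after reading
\begin{itemize}
\item[(a)] blocks $u$ and $u+1$ rightwards;
\item[(b)] block $u+1$ rightwards and then block $u$ leftwards;
\item[(c)] the window $((u-1)b,x'_j]$ leftwards, one search for each $j$ with
$(u-1)a<j<ua$.
\end{itemize}
\end{enumerate}
Their number is at most $1+k-(g-1)/2+(a+1)(g-1)/2=(3(k+1)-a)/2$.

Given $A$, let $z$ be the last of the points $0,b,3b,\dots,gb$ with $h(z)\ge0$.
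Then $z<p$. If there is a high point in $[z,p]$, apply Lemma~\ref{lem:high}. The
resulting $j$ is not an odd multiple of $a$, by the choice of $z$, so item~2
covers $A$.

Otherwise $h(z)=0$, all later heights are at most $0$, and they are at most $-1$
at odd multiples of $b$. If $z=0$, the full search covers $A$. So let $z=(u-1)b$
with $u$ even, and note that step $2b$ is not tight. If $h(ub)\le-1$,
search~(a) covers $A$. If $h(ub)=0$ and $[z,ub]$ has no low point, search~(b)
covers $A$. Indeed, in both cases all drops up to step $2b$ are non-negative,
and $D_b,D_{2b}\ge1$.

In the remaining case, the first low point $x$ after $z$ satisfies $x<ub$. Put
$j=1+A[1]+\dots+A[x]$. From $h(x-1)\ge-1>h(x)$ we get
$\theta(x-1)\le j<\theta x$, that is, $x=x'_j$. Also $j<ua$, and $j>(u-1)a$
because $h(z)=0$. The corresponding search~(c) covers $A$ by~\eqref{eq:strict}.
\end{proof}

\begin{lemma}\label{lem:even}
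For even $g$, there is a scheme of at most $q+t$ admissible searches, exactly
$g$ of which are full, where
\[
t=\begin{cases}
0&\text{if }a=b=1,\\
g-2&\text{if }a=1,\ b\ge2,\\
2(a-1)&\text{if }a\ge2,\ g=2,\\
2(k-a-1)&\text{if }a\ge2,\ g\ge4.
\end{cases}
\]
\end{lemma}
\begin{proof}
For odd $c<g$, there are two \emph{openings} at $c$. One reads block $c+1$
rightwards and then block $c$ leftwards. The other reads block $c$ leftwards and
then block $c+1$ rightwards. For each of the $g$ openings, take the searches
that continue as follows.
\begin{enumerate}
\item Rightwards to $p$ and then leftwards to $0$, as a full search.
\item Rightwards to $db$ and exit, for each odd $d$ with $c<d<g-1$.
\item Leftwards to $db$ and exit, for each odd $d$ with $1<d<c$.
\end{enumerate}
This gives $g+4\binom{g/2-1}{2}=q$ searches. We claim that they cover every $A$
that satisfies the following condition and its mirror image.
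\begin{quote}
(P) If $u\ge2$ and $y_u=1$, there is no high point in $((u-1)b,ub]$. If moreover
$u\ge4$ is even, there is none in $((u-2)b,ub]$.
\end{quote}

Suppose that $c$ is odd, $y_{c-1}=0$ and $y_{c+1}=1$. Use the first opening at
$c$ if $y_c=0$, and the second if $y_c=1$. During the opening, either the left
end has height at least $0$ and the right end moves over points that are not
high, or the right end has height at most $-1$ and the left end moves over
points that are not low. So all drops are non-negative, and $D_b,D_{2b}\ge1$.
For the same reason, the inequalities $D_i\ge\tau_i$ persist when the right end
advances by two blocks to a point of sign $1$, or the left end advances by two
blocks to a point of sign $0$.

If $y_0,y_2,\dots,y_g$ is non-decreasing, a full search therefore covers $A$.
Otherwise there is an odd $d$ with $y_{d-1}=1$ and $y_{d+1}=0$, and necessarily
$1<d<g-1$. By symmetry, assume that $y_d=1$. Let $c<d$ be the largest odd number
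with $y_{c-1}=0$. Then $y_{c+1}=y_{c+3}=\dots=y_{d-1}=1$, so the search of
item~2 with the appropriate opening reaches $(d-1)b$. By (P), it also passes
block $d$. It exits at the non-tight step $(d-c+1)b$ with drop at least $1$.
This proves the claim.

It remains to cover the strings that violate (P) by $t/2$ exiting searches. We
then add the mirror images of these searches.

Let $a=1$, and let (P) fail for $u$ and a high point $x$. The drop of $(x,ub]$
exceeds $1$, so its weight is less than $(ub-x)/b-1<1$. Hence the weight is $0$
and $b<ub-x<2b$. This is impossible for $b=1$. For $b\ge2$, it shows that
$u\ge4$ is even and that $((u-1)b-1,ub]$ has no error. As $\beta[b+1]=1$, the
search that reads this window rightwards and exits covers $A$. There are
$(g-2)/2$ such searches.

Let $a\ge2$, and take the searches $F_j$ with $a<j\le k$ and $j\ne2a$. If (P)
fails, the last high point lies beyond $b$, so Lemma~\ref{lem:high} gives $j>a$.
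If $j$ were $2a$, the last high point would be $2b-1$ and we would have $y_2=0$,
so (P) would hold. Thus one of the chosen searches covers $A$.
\end{proof}

\begin{theorem}\label{thm:main}
For all $k\ge0$, $p\ge1$ and $1\le i\le p$,
\[
\alpha(k,p)[i]=\begin{cases}
i(k+1)/p-1&\text{if $i=up/g$ with $u=1$ or $u\equiv g\pmod2$,}\\
\lfloor i(k+1)/p\rfloor&\text{otherwise.}
\end{cases}
\]
The least number of critical searches in an optimal scheme is $1$ for odd $g$,
and $g$ for even $g$.
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:odd} and~\ref{lem:even} give schemes with critical string
$\beta$ and the stated numbers of critical searches. A scheme with a smaller
critical string would consist of exiting searches, and would miss the hard
strings by Lemma~\ref{lem:hard}. So $\alpha(k,p)=\beta$. For even $g$ there are
$g$ hard strings, and by the same lemma each needs its own full search.
\end{proof}

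The cases $g=p=k+1$ and $p=k+2$ are the two theorems of~\cite{KST}.

\subsection{Choosing the partition}

Let a pattern of length $m$ be cut into parts by a partition $X$. As
in~\cite{KST}, let $U_X$ be the string of length $m$ obtained by repeating each
$U[i]$ once for every letter of part $\pi(i)$. These strings allow us to compare
schemes that use different partitions.

\begin{corollary}\label{cor:partition}
Over all partitions $X$, into any number of parts of any lengths, and all
schemes for $X$, the minimum of the lexicographically largest $U_X$ is
$\alpha(k,m)$. It is attained with at most $5(k+2)$ parts.
\end{corollary}
\begin{proof}
A scheme for $X$ refines to a scheme on $m$ one-letter parts with bounds $U_X$.
This gives the lower bound.

Conversely, take the scheme constructed above for $p=m$. Replace each $U[i]$ by
$\min_{j\ge i}U[j]$, which does not change what is covered. After an exit, read
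the rest of the pattern first rightwards and then leftwards. Every search now
consists of stretches in which one end of the window moves and the other is
fixed. The stretches begin and end within distance $1$ of multiples of
$1/\theta$, and the fixed end is also within distance $1$ of such a multiple.

Before the exit, the bound changes after step $i$ only if
$\beta[i]<\beta[i+1]$. In that case $\theta i\le\beta[i]+1\le\theta(i+1)$, so
$i$ is within distance $1$ of a multiple of $1/\theta$. Hence all starts, turns,
exits and changes of bound occur at points within distance $2$ of
$0,1/\theta,\dots,(k+1)/\theta$. Cutting the pattern at these points gives the
required partition.
\end{proof}

For $m>k+1$, all letters of a flat string are $0$ or $1$. The lower bound thus
holds even if a scheme only has to cover actual placements of mismatches.

\section{Size of optimal search schemes}\label{sec:size}

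In this section we fix an optimal scheme and bound its size from below. By
Theorem~\ref{thm:main}, all its searches are admissible.

\subsection{Bounds for all parameters}

\begin{lemma}\label{lem:first}
The scheme has at least $(k+1)/\lceil\theta\rceil$ searches.
\end{lemma}
\begin{proof}
Every search has $U[1]\le\beta[1]=\lceil\theta\rceil-1$. With fewer searches, we
could place $\lceil\theta\rceil$ errors in the first part of each of them, using
at most $k$ errors.
\end{proof}

\begin{lemma}\label{lem:quadratic}
For even $g$, at least $q$ searches of the scheme cover flat strings.
\end{lemma}
\begin{proof}
The hard strings account for $g$ full searches. Next, let $1\le u<v\le g-3$ with
$v$ odd, and consider a search covering the flat string with repeats $u,v,g-1$.
Repeat $v$ has sign $1$, repeat $g-1$ has sign $0$, and repeat $u$ has sign $1$
exactly when $u$ is even. By Lemma~\ref{lem:flat}(iii), $W_e$ cannot contain
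both $v$ and $g-1$. So the search exits, and its first and last repeats are $u$
and $v$ in some order. If $u$ is even, both lie to the right of $W_b$, and the
first repeat is $u$.

The first and last repeats depend only on the search. We thus obtain
$2+4+\dots+(g-4)=(g-2)(g-4)/4$ distinct exiting searches. The mirror image of
this argument gives as many again, for the pairs $4\le u<v\le g$ with $u$ even.
There the first repeat is $v$ whenever $v$ is odd. A pair in both families has
$u$ even and $v$ odd, so its two searches have different first repeats. The
total is $g+(g-2)(g-4)/2=q$.
\end{proof}

\subsection{Exact bounds for $p>2(k+1)$}

Assume in this subsection that $\theta<1/2$. We obtain further strings to test
the scheme by moving errors of flat strings.

Since $j-\theta\le\theta x_j<j<\theta x'_j\le j+\theta$, in every flat string
\[
-1<h(x_j)<-\tfrac12<h(x'_j)<0 .
\]
The $2k$ points $x_1<x'_1<x_2<\dots<x'_k$ are distinct, and none is a multiple
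of $b$. Number the errors of $A_y$ from left to right. If $(u-1)a<j<ua$, we call
$j$ an \emph{inner} error of block $u$. It lies in part $x_j+1=x'_j$, and both
$x_j$ and $x'_j$ are interior points of block $u$. Error $j=ua$ lies in part
$x_j+1=ub$ if $y_u=0$, and in part $x'_j=ub+1$ if $y_u=1$.

To \emph{advance} error $j$ is to move it from part $x_j+1$ to part $x_j$, which
raises $h(x_j)$ by one. To \emph{delay} it is to move it from part $x'_j$ to
part $x'_j+1$, which lowers $h(x'_j)$ by one. Other heights do not change. A
\emph{variant} of $A_y$ is obtained by such moves on distinct errors, with all
delayed errors preceding all advanced ones. Its raised and lowered points are
called \emph{moved}.

A window $(l,r]$ is \emph{anchored at $l$} if $l\in\{x_1,\dots,x_k\}$ and
$r\notin\{x'_1,\dots,x'_k\}$. It is \emph{anchored at $r$} if
$r\in\{x'_1,\dots,x'_k\}$ and $l\notin\{x_1,\dots,x_k\}$. A window has at most
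one anchor, which does not depend on the string. Steep windows have none.

\begin{lemma}\label{lem:variant}
Let an admissible search cover a variant of $A_y$.
\begin{itemize}
\item[(i)] Every window of drop at least $1$ is either steep, with drop $1$, or
anchored at a moved point.
\item[(ii)] The leftmost raised point $x$ is not the right end of any $W_i$ with
$i\le e$. If the heights to the left of $x$ agree with those of a hard string,
then the first part read lies to the right of $x$.
\item[(iii)] If exactly one point $x'$ is lowered and exactly one point $x$ is
raised, then $W_e$ does not contain $(x',x]$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $(l,r]$ have drop at least $1$. If $l$ is not raised and $r$ is not
lowered, then $h(l)\le0$ and $h(r)\ge-1$, so the window is steep. If $l$ is
raised, then $h(l)<1/2$ and so $h(r)<-1/2$. As $r>l$ is not lowered, it is none
of the $x'_j$. The case of a lowered $r$ is symmetric.

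(ii) A window with right end $x$ has negative drop. Consequently, if the first
part lies to the left of $x$, then $W_e$ ends before $x$. The search then exits,
and by Lemma~\ref{lem:cover} it also covers the hard string. This contradicts
Lemma~\ref{lem:hard}.

(iii) Otherwise $x$ would be a right end, or $x'$ a left end, of some $W_i$ with
$i\le e$. This contradicts (ii) or its mirror image.
\end{proof}

\begin{lemma}\label{lem:lowodd}
If $g$ is odd and $\theta<1/2$, the scheme has at least $(3(k+1)-a)/2$ searches.
\end{lemma}
\begin{proof}
Call $W_{\min(e,b)}$ the \emph{head} of a search. On any covered string, both
the head and $W_e$ have drop at least $1$. Let $\T$ be the set of searches of
the scheme whose window $W_e$ is not anchored at any $x_j$ or $x'_j$ with
$a\mid j$. Let $\T_u$ consist of the searches in $\T$ whose head either is block
$u$, or is anchored at $x_j$ or $x'_j$ for an inner error $j$ of block $u$. The
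sets $\T_u$ are disjoint.

\emph{Step 1: $|\T_u|\ge a$ for every $u$.} Let $y_v=0$ for $v<u$ and $y_v=1$
for $v\ge u$. The only steep block is $u$. By Lemma~\ref{lem:variant}(i), a
search belongs to $\T_u$ if it covers $A_y$, or a variant that moves only inner
errors of block $u$. Let $S$ cover $A_y$; its head is block $u$. Let $J$ be the
set of inner errors $j$ of block $u$ such that no head in $\T_u$ is anchored at
$x_j$ or $x'_j$. Then at least $a-1-|J|$ searches in $\T_u$ have anchored heads.

If $J$ contained two errors $j<j'$, we could delay $j$ and advance $j'$. A
search covering this variant would have block $u$ as its head, contrary to
Lemma~\ref{lem:variant}(iii). So $|J|\le1$. If $J$ is empty, $S$ completes the
count.

Let $J=\{j\}$. Since $\beta[1]=0$, the search $S$ does not start in the part
that holds error $j$. Move this error towards the starting part of $S$, by
advancing or delaying it. As $S$ reads all of block $u$ by step $e$, it does not
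cover this variant, by Lemma~\ref{lem:variant}(ii) or its mirror image. A search
that does cover it is a second member of $\T_u$ with head equal to block $u$.

\emph{Step 2: $|\T_u|\ge2a-1$ for even $u$.} Let $y$ be the alternating
signature with $y_u$ changed to $1$, and advance an inner error $j$ of block
$u$. We show that a covering search has its head anchored at $x_j$.

Otherwise the head is a steep block. It cannot lie to the left of $x_j$, by
Lemma~\ref{lem:variant}(ii). So its left end is at least $(u+2)b$. Consider the
steps $b,3b,5b,\dots$ below $e$, followed by $e$. Their windows have drop at
least $1$, and consecutive steps differ by at most $2b$. If one of these windows
has left end at least $(u+2)b$, the next has left end at least $ub>x_j$. The
latter is then steep, and its left end is again at least $(u+2)b$ because
$y_u=y_{u+1}=1$. By induction, $W_e$ is steep and lies in $((u+2)b,p]$, where
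the signature alternates. Hence $e<p$ and $D_e=\tau_e=1$, contradicting
Lemma~\ref{lem:cover}.

The mirror image of this argument gives heads anchored at the points $x'_j$. All
these $2(a-1)$ searches belong to $\T_u$, as does the search $S$ of Step~1.

\emph{Step 3: at least $(g-1)/2$ searches lie outside $\T$.} For even $u$ with
$2\le u<g$, take the hard string, delay error $(u-1)a$ and advance error $ua$. A
search covering this variant exits, by Lemma~\ref{lem:variant}(iii). Its window
$W_e$ is not steep, as that would give $D_e=\tau_e=1$. So $W_e$ is anchored at
$x'_{(u-1)a}$ or $x_{ua}$. Different values of $u$ give different anchors.

Altogether there are at least
\[
a\,\frac{g+1}{2}+(2a-1)\,\frac{g-1}{2}+\frac{g-1}{2}=\frac{3(k+1)-a}{2}
\]
searches.
\end{proof}

\begin{lemma}\label{lem:loweven}
If $g$ is even and $\theta<1/2$, the scheme has at least $q+t$ searches, with
$t$ as in Lemma~\ref{lem:even}.
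\end{lemma}
\begin{proof}
This time the \emph{head} is $W_{\min(e,2b)}$. Again it has drop at least $1$ on
any covered string. A steep head has length $2b$, since an exit at step $b$
needs drop $2$. We exhibit three disjoint groups of searches.

\emph{Group 1} consists of the $q$ searches of Lemma~\ref{lem:quadratic}. For
them, neither the head nor $W_e$ has an anchor.

\emph{Group 2.} Take the hard string whose repeat is block $2$. It has $y_u=0$
for odd $u\ge3$. For each $j$ with $a<j\le k$ and $2a\nmid j$, we can therefore
advance error $j$. Call the result $B_j$, and let $S_j$ cover it. Note that
$x_j>b$.

The head of $S_j$ is anchored at $x_j$. Otherwise it would be $(0,2b]$, the only
steep window of two blocks. The window $W_b$ inside it could not be
$(x_j,x_j+b]$, so it would be block $1$, contrary to
Lemma~\ref{lem:variant}(ii).

Together with the mirror images, we get $2(k-a)-(g-2)$ searches whose heads have
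distinct anchors. This number equals $t$ if $a=1$ or $g=2$. Assume from now on
that $a\ge2$ and $g\ge4$, so that $g-4$ more searches are needed.

\emph{Group 3.} Let $v$ be odd with $3\le v\le g-3$, and let $y$ have repeats
$v-1,v,g-1$. Then $y_{v-1}=y_v=1$ and $y_{v+1}=0$. Let $j$ be the inner error of
block $v$ with $jb\equiv1\pmod a$, and let $j'=(v+1)a$. Advance both errors to
obtain a string $C_v$, in which
\[
h(x_j)=1/b<\theta=h(x_{j'}),\qquad x_{j'}=(v+1)b-1 .
\]
Let $T_v$ cover $C_v$. We prove two facts.

First, \emph{the head or the window $W_e$ of $T_v$ is anchored at $x_j$ or
$x_{j'}$.} Otherwise both are steep. The steep windows of two blocks are
$((v-3)b,(v-1)b]$ and $((g-2)b,p]$. The former is excluded as a head by
Lemma~\ref{lem:variant}(ii), applied with the hard string whose repeat is $v-1$.
If the head is the latter, all later windows end at $p$. Their left end cannot
reach $(v-1)b$, since this would give drop $0$ at a tight step. Among the
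indices $v,\dots,g-2$, only the even ones have sign $0$. So $e<p$ and
$D_e=\tau_e=1$, a contradiction.

Second, \emph{$S_j$ does not cover $C_v$.} The head of $S_j$ is $(x_j,r]$ with
$r\le x_j+2b$. In $B_j$ we have $h(x_j)=1/b$, and so $h(r)\le-1+1/b$. As
$h(vb)=0$ in $B_j$, the only such point between $x_j$ and $(v+1)b$ is $x_j+b$.
But $r=x_j+b$ would mean an exit at a tight step with drop $1$. Hence
$r\ge(v+1)b$.

Now apply Lemma~\ref{lem:variant}(i) to $B_j$. It shows that the window $W_b$ of
$S_j$ is either block $v+1$ or $(x_j,x_j+b]$. Block $v+1$ has drop $-1$ in
$C_v$. In the other case, $x_j+b\le x_{j'}<r$, so $x_{j'}$ is the right end of
some $W_i$ with $i\le e$. That window has negative drop in $C_v$, where $x_{j'}$
is the unique highest point. This proves the second fact.

By the first fact, $T_v$ is not in Group~1. Its head is steep or anchored at
$x_j$ or $x_{j'}$. Since $2a\mid j'$, the only member of Group~2 with such a
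head is $S_j$, which the second fact excludes. Finally, the strings $C_v$ and
their mirror images have pairwise disjoint sets of moved points. By the first
fact and Lemma~\ref{lem:variant}(i), they need $g-4$ distinct searches.
\end{proof}

\begin{theorem}\label{thm:size}
The least size of an optimal scheme satisfies the following.
\begin{itemize}
\item[(i)] If $p>2(k+1)$, or if $p>k$ and $g\le2$, then
\[
s(k,p)=\begin{cases}
(3(k+1)-a)/2&\text{if $g$ is odd,}\\
k+1&\text{if $g=2$,}\\
(g-2)^2/2+g&\text{if $g\ge4$ is even and $a=1$,}\\
(g-2)^2/2+2(k-a)&\text{if $g\ge4$ is even and $a\ge2$.}
\end{cases}
\]
The right-hand side is an upper bound for all $k$ and $p$.
\item[(ii)] $s(k,k+1)=k+1$ for even $k$, and $s(k,k+1)=(k-1)^2/2+2$ for odd $k$.
\item[(iii)] For all $k$ and $p$, $s(k,p)$ is $\Theta(\min(k+1,p))$ if $g$ is
odd, and $\Theta(\min(k+1,p)+g^2)$ if $g$ is even.
\end{itemize}
\end{theorem}
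\begin{proof}
(i) The upper bounds are Lemmas~\ref{lem:odd} and~\ref{lem:even}. For
$p>2(k+1)$, they are matched by Lemmas~\ref{lem:lowodd} and~\ref{lem:loweven}.
For $g\le2$ they equal $k+1$, which is matched by Lemma~\ref{lem:first} when
$p>k$.

(ii) For odd $k$, use Lemmas~\ref{lem:even} and~\ref{lem:quadratic} with
$a=b=1$. For even $k$, the recursive scheme of~\cite[Section~4]{KST} has
critical string $02244\cdots kk$ and $k+1$ searches, and Lemma~\ref{lem:first}
matches it.

(iii) Lemma~\ref{lem:first} gives $s(k,p)\ge\min(k+1,p)/2$, and
Lemma~\ref{lem:quadratic} gives the term $g^2$. For the upper bound, note that
$g\le\min(k+1,p)$. In our constructions, a search indexed by $j$ depends only on
its starting point and direction, so at most $2\min(k,p)$ of these searches are
distinct. The remaining searches number $O(g)$ for odd $g$ and $O(g^2)$ for even
$g$.
\end{proof}

\section{Case studies}\label{sec:cases}

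Table~\ref{tab:values} lists some values given by Theorems~\ref{thm:main}
and~\ref{thm:size}.

\begin{table}[ht]
\caption{Minimal critical strings, with the least numbers of critical searches
and of all searches in an optimal scheme.\label{tab:values}}
\centering
\begin{tabular}{|c|c|c|l|c|c|}
\hline
$k$&$p$&$g$&$\alpha(k,p)$&critical&$s(k,p)$\\
\hline
2&5&1&01122&1&3\\
2&9&3&000112222&1&4\\
3&6&2&011233&2&4\\
3&12&4&000111223333&4&6\\
4&7&1&0122344&1&5\\
5&6&6&013355&6&10\\
7&8&8&01335577&8&20\\
\hline
\end{tabular}
\end{table}

For $k=2$ and $p=5$, Lemma~\ref{lem:odd} gives the searches $(12345,01122)$,
$(23451,01112)$ and $(45321,00222)$. For $k=2$ and $p=9$, it gives
\begin{gather*}
(123456789,000112222),\qquad(678954321,000022222),\\
(456789321,000111222),\qquad(789654321,000111222).
\end{gather*}

The dependence on $g$ also appears at the lengths of sequencing reads. With
$k=4$, the optimum of Corollary~\ref{cor:partition} needs $7$ searches for
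$m=100$, and only $5$ for $m=101$.

\section{Conclusions}

The minimal critical string and the minimal number of critical searches are now
known for every number of errors and parts. The least total number of searches
is determined only up to a constant factor in two ranges: for $p\le k$, and for
$k+1<p\le2(k+1)$ with $g\ge3$.

The critical string is a proxy for the cost of a scheme. We do not claim that
our schemes minimize the expected number of enumerated strings, and we have not
measured running times. Since an optimal critical string can require
quadratically many searches, it would be useful to know the best critical string
achievable with a prescribed number of searches.

\end{document}
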